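\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}

\title{Reconstruction of a Set of Points in the Plane and of its Spanning Trees
from Each of its Five Geometric Tree Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The non-crossing spanning trees of a planar point set $P$ in general position are the vertices of five nested graphs. Their edges are given by exchanges, compatible exchanges, rotations, empty-triangle rotations and slides. Keller and Perles showed that the first graph determines which segments spanned by $P$ cross, and Oropeza and T\'oth showed the same for the second.

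We determine all isomorphisms for each of the five graphs, for sets of at least five points. For the first three graphs, every isomorphism is induced by a bijection of the points that preserves crossings and non-crossings. For the last two, every isomorphism is induced by a bijection that preserves the order type up to reflection, with one exception: the slide graph of a set in convex position also admits a duality.

Thus all five graphs determine the crossings, and the two sparsest ones determine the order type. We also settle the question of Keller and Perles on the automorphism group of the geometric tree graph.
\end{abstract}

\section{Introduction}

A reconstruction problem asks how much of an object can be read off from a structure derived from it. The best known example concerns a graph and its vertex-deleted subgraphs (see~\cite{Bondy}). In this paper the object is a finite set $P$ of points in the plane, and the derived structure is an unlabelled graph that records local changes of the non-crossing spanning trees of $P$.

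Graphs whose vertices are spanning trees go back to Cummins~\cite{Cummins}, and their geometric version to Avis and Fukuda~\cite{AF}. Five kinds of local change have been studied in the geometric setting. We follow the account of Nichols, Pilz, T\'oth and Zehmakan~\cite{NPTZ}. All point sets are in general position, $K(P)$ is the complete geometric graph on $P$, and an \emph{SST} is a simple (that is, non-crossing) spanning tree of $K(P)$.

\begin{definition}
Two SSTs $T=F+e$ and $T'=F+f$, where $e\neq f$, differ by an \emph{exchange}. The exchange is
\begin{enumerate}
\item \emph{compatible}, if $e$ and $f$ do not cross;
\item a \emph{rotation}, if $e=va$ and $f=vb$ have a common endpoint;
\item an \emph{empty-triangle rotation}, if in addition no edge of $F$ meets the interior of the triangle $vab$;
\item a \emph{slide}, if in addition $ab\in F$.
\end{enumerate}
The vertices of each of the graphs $G_0(P)\supseteq G_1(P)\supseteq\dots\supseteq G_4(P)$ are the SSTs of $K(P)$. The edges of $G_0(P)$ are all exchanges, and for $i\geq1$ the edges of $G_i(P)$ are the exchanges described in item~$i$.
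\end{definition}

All five graphs are connected~\cite{AAH}. Bounds on their diameters can be found in~\cite{ADV,AR,AF,Hernando,NPTZ}.

Keller and Perles~\cite{KP} proved that the abstract graph $G_0(P)$, known as the \emph{geometric tree graph}, determines the \emph{geometric structure} of $K(P)$, namely which pairs of edges cross. Oropeza and T\'oth~\cite{OT} proved that $G_1(P)$ suffices for this. We know of no such result for $G_2(P)$, $G_3(P)$ or $G_4(P)$.

The method of~\cite{KP} identifies the trees of diameter at most~$3$, and leaves open whether the remaining trees can be identified as well. Accordingly, Keller and Perles asked whether $\Aut(G_0(P))$ is always isomorphic to the automorphism group $\Aut(K(P))$ of $K(P)$ as a geometric graph. For sets in convex position this was shown by Hernando et al.~\cite{Hernando}. Keller and Stein~\cite{KS} proved an analogue for spanning paths, again in convex position.

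\begin{definition}
A bijection $\sigma\colon P\to Q$ is a \emph{crossing isomorphism} if two edges of $K(P)$ cross exactly when their images cross. It is an \emph{order isomorphism} if it preserves the orientations of all triples, or reverses them all. A map $\varphi$ on SSTs is \emph{induced} by $\sigma$ if $\varphi(T)=\sigma(T)$ for every $T$.
\end{definition}

A crossing isomorphism induces an isomorphism $G_i(P)\to G_i(Q)$ for $i\leq2$. An order isomorphism preserves both crossings and containment of points in triangles, so it induces an isomorphism for every $i$. When $P$ is in convex position, $G_4(P)$ has a further automorphism $\kappa$, which comes from the duality of non-crossing trees and turns stars into paths (Section~\ref{sec:duality}). Our main result says that there is nothing else.

\begin{theorem}\label{Thm:Main}
Let $P$ and $Q$ be sets of at least five points in general position in the plane, and let $\varphi\colon G_i(P)\to G_i(Q)$ be an isomorphism of abstract graphs.
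\begin{enumerate}
\item[(a)] If $i\in\{0,1,2\}$, then $\varphi$ is induced by a unique crossing isomorphism.
\item[(b)] If $i=3$, or if $i=4$ and $P$ is not in convex position, then $\varphi$ is induced by a unique order isomorphism.
\item[(c)] If $i=4$ and $P$ is in convex position, then exactly one of $\varphi$ and $\varphi\circ\kappa$ is induced by an order isomorphism. The group $\Aut(G_4(P))$ is dihedral of order $4|P|$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $|P|\geq5$. Each of the five graphs $G_i(P)$ determines the geometric structure of $K(P)$. Each of $G_3(P)$ and $G_4(P)$ determines the order type of $P$ up to reflection.
\end{corollary}

There are sets with the same geometric structure and different order types~\cite{PW}. Hence the second assertion fails for $G_0$, $G_1$ and $G_2$, and the two sparsest graphs carry strictly more information than the other three.

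We prove the theorem by showing that $\varphi$ acts edge by edge on the spanning trees of each triangulation. There are four stages.
\begin{enumerate}
\item \textbf{Cliques and triangulations.} We use the $3$-cliques formed by slides to attach labels to the sides of empty triangles. If the labels are consistent, then $\varphi$ is induced by a map of the points. This is done in Section~\ref{sec:cliques}.
\item \textbf{The graphs $G_0,\dots,G_3$.} We find one clique that has a labelling, and spread the labelling from it to all triangulations. This occupies Section~\ref{sec:dense}.
\item \textbf{The slide graph.} Here there are two kinds of induced $4$-cycles. In Section~\ref{sec:slide} we show that $\varphi$ can confuse them only in convex position.
\item \textbf{The order type.} In Section~\ref{sec:completion} we recover the orientations from the empty triangles and finish the proof.
\end{enumerate}
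Of the results of~\cite{KP} we use only the recognition of the types of maximal cliques, and only for $i\leq1$. The use of induced $4$-cycles is inspired by Maurer's work on matroid basis graphs~\cite{Maurer}.

In Section~\ref{sec:small} we examine small sets. This completes the answer to the question of Keller and Perles, and shows that the number five in Theorem~\ref{Thm:Main} cannot be lowered.

\begin{theorem}\label{Thm:Aut}
Let $|P|\geq3$. Then $\Aut(G_0(P))\cong\Aut(K(P))$ if and only if $P$ is not a set of four points in non-convex position.
\end{theorem}

Our arguments use the specific rules that define the five graphs, and they do not decide the following.

\begin{question}
Let $\Gamma$ be an arbitrary graph with $G_4(P)\subseteq\Gamma\subseteq G_0(P)$. Does the abstract graph $\Gamma$ determine the geometric structure of $K(P)$?
\end{question}

\section{Cliques and Triangulations}\label{sec:cliques}

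This section contains the tools that are common to all the graphs. After fixing notation, we describe the $3$-cliques in Section~\ref{sec:types} and prove a connectivity lemma in Section~\ref{sec:moving}. In Section~\ref{sec:points} we give a criterion for an isomorphism to be induced by a map of the points.

\subsection{Definitions and Notations}

Until Section~\ref{sec:small}, both $P$ and $Q$ have at least five points, $n=|P|$, and $\varphi\colon G_i(P)\to G_i(Q)$ is an isomorphism. We identify a spanning subgraph of $K(P)$ with its edge set, and a triangle with the set of its three sides. The signs $+$ and $-$ denote insertion and deletion of edges. A graph is \emph{plane} if no two of its edges cross. A polygon is \emph{empty} if its interior contains no point of the set. The star with center $p$ is $S(p)$.

A \emph{triangulation} $\Delta$ is a maximal plane subgraph of $K(P)$. Every plane graph extends to a triangulation, so a set of edges lies in an SST if and only if it is a plane forest. By a \emph{face} of $\Delta$ we mean a bounded face, or equivalently an empty triangle with sides in $\Delta$. There are at least $n-2\geq3$ faces, and any two are joined by a chain of faces in which successive members share a side.

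An inner edge $e$ of $\Delta$ lies in two faces, which together form the \emph{diamond} with \emph{diagonal} $e$. A \emph{frame} of the diamond is a spanning forest $A\subset\Delta$ with four components, each containing one vertex of the diamond. If $R$ is a fixed spanning tree of the diamond, then the frames are exactly the sets $T-R$, where $T$ is a spanning tree of $\Delta$ that contains $R$.

A diamond is \emph{convex} if its vertices are in convex position. In that case a \emph{flip} replaces its diagonal by the other diagonal. If $\Delta_1$ and $\Delta_2$ differ by a flip, then they have a common face, $\Delta_1\cap\Delta_2$ is connected, and each edge of $\Delta_1\cap\Delta_2$ lies on a cycle of that graph. We need the following form of Lawson's theorem~\cite{Lawson}.

\begin{claim}[Dyn, Goren and Rippa~\cite{DGR}; see also~\cite{LMW}]\label{Claim:Flips}
Any two triangulations of $P$ are joined by a sequence of flips that never removes an edge common to both of them.
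\end{claim}

\subsection{Types of $3$-Cliques in $G_i(P)$}\label{sec:types}

Call two SSTs \emph{close} if they differ by an exchange. An SST close to both $F+e$ and $F+f$ either contains $F$ or is contained in $F+e+f$. Therefore three pairwise close SSTs have exactly one of the forms
\[
\{H-e_1,H-e_2,H-e_3\}\qquad\text{and}\qquad\{F+e_1,F+e_2,F+e_3\}.
\]
We call these \emph{type U} and \emph{type I}, respectively. The distinction comes from~\cite{UG,KP}. In type U, the graph $H$ is connected and plane, and its unique cycle contains $e_1,e_2,e_3$. Moreover,
\begin{equation}\label{Eq:U}
\text{an SST close to each of $H-e_1$, $H-e_2$, $H-e_3$ is contained in $H$,}
\end{equation}
because $H-e_1-e_2+g$ is not close to $H-e_3$ when $g\notin H$.

\begin{definition}
Let $H$ be a connected plane spanning graph whose only cycle is a triangle $t$. The set $C(H)=\{H-e:e\in t\}$ is a \emph{$t$-clique}. It lies \emph{in $\Delta$} if $H\subset\Delta$.
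\end{definition}

Any two members of a $t$-clique differ by a rotation, which is a slide if $t$ is empty. Conversely, every slide lies in a unique $t$-clique, and $t$ is then empty.

\begin{claim}\label{Claim:Cliques}
\begin{enumerate}
\item[(a)] If $t$ is empty, then a $t$-clique is a maximal clique of every $G_i(P)$.
\item[(b)] For $i\geq2$, every $3$-clique of type U in $G_i(P)$ is a $t$-clique for some triangle $t$, which is empty if $i\geq3$. Every maximal $3$-clique of type U in $G_0(P)$ is also a $t$-clique for some $t$.
\item[(c)] For $i\geq2$, the edges $e_1,e_2,e_3$ of a $3$-clique of type I have a common endpoint. In $G_4(P)$ there is no $3$-clique of type I.
\end{enumerate}
\end{claim}

\begin{proof}
Part (a) follows from~\eqref{Eq:U}.

In (b), if $i\geq2$ then $e_1,e_2,e_3$ lie on a cycle and pairwise share endpoints, so they form a triangle. For $i\geq3$ no edge of $H$ meets its interior, so it is empty. If $i=0$, then all spanning trees of $H$ are pairwise adjacent, and maximality forces the cycle to have length~$3$.

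In (c), the three edges pairwise share endpoints. They do not form a triangle, since each joins the two components of $F$. Hence $e_j=va_j$ for some $v$. If the three exchanges were slides, $F$ would contain the cycle $a_1a_2a_3$.
\end{proof}

Let $i\neq1$, let $t$ be empty, and suppose that $\varphi$ maps the $t$-clique $C(H)$ to a clique of type U. By Claim~\ref{Claim:Cliques}, the image is a $t'$-clique $C(H')$. There is then a unique bijection $\psi\colon t\to t'$ such that
\[
\varphi(H-e)=H'-\psi(e)\qquad\text{for all } e\in t.
\]
We say that $C(H)$ is \emph{labelled}, and call $\psi$ its \emph{labelling}. The slide in $C(H)$ that replaces $e$ by $f$ is mapped to an exchange that replaces $\psi(e)$ by $\psi(f)$.

\begin{definition}
The isomorphism $\varphi$ is \emph{regular} on a triangulation $\Delta$ if there is a map $\psi_\Delta\colon\Delta\to E(K(Q))$ such that, for every face $t$, every $t$-clique in $\Delta$ is labelled by the restriction of $\psi_\Delta$ to $t$.
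\end{definition}

\subsection{Moving inside a Triangulation}\label{sec:moving}

The next lemma is a relative version of the connectivity of the slide graph~\cite{AAH}. Its proof uses a black and white coloring, as do several arguments in~\cite{KP}.

\begin{lemma}\label{Lemma:Move}
Let $R$ be a subtree of a triangulation $\Delta$. Any two spanning trees of $\Delta$ that contain $R$ are joined by a sequence of such trees in which every step $F+x\to F+y$ has the following form: $x$ and $y$ are sides of a face whose third side belongs to $F$ or has both endpoints in $V(R)$.
\end{lemma}

\begin{proof}
By the exchange property of spanning trees, it suffices to join $F+e$ to $F+f$, where $R\subset F$. Let $Z$ be the cycle of $F+e+f$. We use induction on the number of faces inside $Z$.

Color the two components of $F$ black and white. Each face has zero or two bichromatic sides, and the only bichromatic edges of $Z$ are $e$ and $f$. Enter the interior of $Z$ through $e$, and leave each face through its second bichromatic side. This gives bichromatic edges $e=e_0,e_1,\dots,e_m=f$, in which successive edges are sides of a face inside $Z$.

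\medskip\noindent\textbf{Case 1: $m\geq2$.} Each vertex inside $Z$ is joined to $Z$ by a path of $F$ that runs inside $Z$. Hence the cycle of $F+e_j+e_{j+1}$ lies in the closed region bounded by $Z$. It differs from $Z$, so it encloses fewer faces. Apply the induction hypothesis to each pair $F+e_j$, $F+e_{j+1}$.

\medskip\noindent\textbf{Case 2: $m=1$.} Let $g$ be the third side of the face that contains $e$ and $f$. If $g\in F$, or if both endpoints of $g$ are in $V(R)$, then one step suffices. Otherwise the path $Z-e-f$, which joins the endpoints of $g$, has an edge $h\notin R$. Put $F_1=F-h+g$ and consider
\[
F+e,\qquad F_1+e,\qquad F_1+f,\qquad F+f.
\]
The middle exchange is a step of the required form. The other two have the cycle $Z-e-f+g$, which encloses fewer faces than $Z$.
\end{proof}

Taking $R$ to be one vertex, we see that the spanning trees of $\Delta$ are connected by slides inside $\Delta$.

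Let $t$ be a face. Call two $t$-cliques $C(H_1)$ and $C(H_2)$ in $\Delta$ \emph{consecutive} if $H_2=H_1-x+y$, where $x$ and $y$ are sides of a face whose third side is in $H_1$. Taking $R$ to consist of two sides of $t$, we obtain the following.

\begin{corollary}\label{Cor:Chain}
For a face $t$ of $\Delta$, any two $t$-cliques in $\Delta$ are joined by a chain of consecutive $t$-cliques.
\end{corollary}

\subsection{Identification of the Points}\label{sec:points}

\begin{proposition}\label{Prop:Points}
If $|P|\leq|Q|$ and $\varphi$ is regular on every triangulation of $P$, then $\varphi$ is induced by a unique crossing isomorphism.
\end{proposition}

\begin{proof}
Let $\chi$ denote the indicator vector of an edge, or of a set of edges, of $K(Q)$. By regularity, the vector
\[
c_\Delta=\chi(\varphi(T))-\sum_{e\in T}\chi(\psi_\Delta(e))
\]
does not change under a slide of $T$ inside $\Delta$. By Lemma~\ref{Lemma:Move}, it is the same for all spanning trees $T$ of $\Delta$. Consequently, whenever $T$ and $T-e+f$ are distinct spanning trees of $\Delta$, the edge $\psi_\Delta(e)$ is the unique element of $\varphi(T)\setminus\varphi(T-e+f)$.

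Suppose that $\Delta_1$ and $\Delta_2$ differ by a flip. Every edge $e$ of $\Delta_1\cap\Delta_2$ lies on a cycle of this connected graph, so such a pair of trees exists inside $\Delta_1\cap\Delta_2$. Thus $\psi_{\Delta_1}$ and $\psi_{\Delta_2}$ agree on $\Delta_1\cap\Delta_2$, and then $c_{\Delta_1}=c_{\Delta_2}$. By Claim~\ref{Claim:Flips}, there are a single map $\psi\colon E(K(P))\to E(K(Q))$ and a single vector $c$ such that
\[
\chi(\varphi(T))=c+\sum_{e\in T}\chi(\psi(e))\qquad\text{for every SST }T.
\]

Each edge of $K(Q)$ belongs to some SSTs and not to others. Since $\varphi$ is onto, so is $\psi$. As $|P|\leq|Q|$, the map $\psi$ is a bijection and $|P|=|Q|$. Now each coordinate of the sum takes both values $0$ and $1$ as $T$ varies, which forces $c=0$. Hence $\varphi(T)=\psi(T)$ for all $T$.

It follows that $\psi$ and $\psi^{-1}$ map plane forests to plane forests. The minimal sets that are not plane forests are the crossing pairs and the plane cycles. So $\psi$ and $\psi^{-1}$ preserve crossing pairs and triangles. They therefore preserve the relation of sharing an endpoint, since two edges share an endpoint exactly when they lie in a triangle.

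We finish as in Whitney's theorem on line graphs~\cite{Whitney}. Since $n\geq5$, the sets of $n-1$ edges that pairwise share endpoints are exactly the stars. Hence $\psi(S(v))=S(\sigma(v))$ for a bijection $\sigma\colon P\to Q$. Intersecting two stars gives $\psi(uv)=\sigma(u)\sigma(v)$. Thus $\sigma$ is a crossing isomorphism that induces $\varphi$. It is unique, because it is determined by the images of the stars.
\end{proof}

\section{Identification of the Trees in $G_0(P),\dots,G_3(P)$}\label{sec:dense}

In Section~\ref{sec:G1} we reduce the case $i=1$ to the case $i=0$. The rest of the section is devoted to the following theorem.

\begin{theorem}\label{Thm:Regular}
If $i\in\{0,2,3\}$, then $\varphi$ is regular on every triangulation of $P$.
\end{theorem}

We find one labelled clique in Section~\ref{sec:seed}, and propagate its labelling in Section~\ref{sec:propagate}.

\subsection{Reconstruction of $G_0(P)$ from $G_1(P)$}\label{sec:G1}

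Call a common neighbor of two vertices \emph{dominant} if it is adjacent to all their other common neighbors.

\begin{proposition}\label{Prop:G1}
Two distinct non-adjacent vertices of $G_1(P)$ are close if and only if they have at least two dominant common neighbors in $G_1(P)$. Hence every isomorphism $G_1(P)\to G_1(Q)$ is also an isomorphism $G_0(P)\to G_0(Q)$.
\end{proposition}

\begin{proof}
Let the two trees be $F+e$ and $F+f$, where $e$ and $f$ cross at a point $o$. Color the components of $F$ black and white, and write $e=a_1b_1$ and $f=a_2b_2$, with $a_1,a_2$ black. Let $M$ be the convex hull of the points of $P$ in the closed triangle $a_2ob_1$. Let $\pi$ be the boundary path of $M$ from $a_2$ to $b_1$ that faces $o$; possibly $\pi$ is the single edge $a_2b_1$.

Neither $e$ nor $f$ crosses $\pi$. An edge of $K(P)$ that leaves $M$ by crossing $\pi$ cannot return to $M$, and cannot end in the remaining part of the triangle. So it crosses $e$ or $f$. The path $\pi$ has a bichromatic edge $k_1$, and the triangle $a_1ob_2$ gives in the same way a different bichromatic edge $k_2$. The trees $F+k_1$ and $F+k_2$ are therefore plane, and they are common neighbors of $F+e$ and $F+f$.

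No SST contains both $e$ and $f$. Hence every common neighbor has the form $F+g$, where $g$ crosses neither $e$ nor $f$. Such an edge $g$ crosses neither $k_1$ nor $k_2$, so $F+k_1$ and $F+k_2$ are dominant.

Conversely, suppose that two trees are not close and have two dominant common neighbors. They have the form $T_1=B+e_1+e_2$ and $T_2=B+f_1+f_2$, and their common neighbors are among the four sets $B+e_j+f_k$. No three of these are pairwise close. So there are exactly two common neighbors, and they are adjacent. By symmetry we may take them to be $B+e_1+f_1$ and $B+e_1+f_2$. Both differ from $T_1$ by a compatible exchange, so $T_1\cup T_2$ is plane. By the exchange property, one of $B+e_2+f_1$ and $B+e_2+f_2$ is a spanning tree. It is a third common neighbor, a contradiction.
\end{proof}

\subsection{Identification of a First Labelled Clique}\label{sec:seed}

For $i=0$ we rely on the following result.

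\begin{theorem}[Keller and Perles~{\cite[Section~2]{KP}}]\label{Thm:KP}
For sets of at least five points, the type (U or I) of each maximal clique of $G_0(P)$ is determined by the abstract graph. In particular, an isomorphism $G_0(P)\to G_0(Q)$ maps a maximal $3$-clique of type U to a $3$-clique of type U.
\end{theorem}

For $i\in\{2,3\}$ we first recognize some of the stars. The \emph{link} $L(T)$ is the subgraph of $G_i(P)$ induced by the neighbors of $T$. The \emph{type} of an edge of $L(T)$ is the type of the $3$-clique that it forms with $T$.

\begin{lemma}\label{Lemma:Link}
Let $i\in\{2,3\}$. If $L(T)$ is connected, then $T$ is a star.
\end{lemma}

\begin{proof}
Call $a$ the \emph{source} of the neighbor $T-va+vb$. By Claim~\ref{Claim:Cliques}, adjacent vertices of $L(T)$ have the same source. Indeed, in type I they rotate the same edge about the same endpoint. In type U they have the form $T-ab+bc$ and $T-ac+bc$, and both have the source $a$. Hence all neighbors of $T$ have one source $a$.

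Let $e\in T$, and extend $T$ to a triangulation. A face that contains $e$ has a second side $f$ joining the two components of $T-e$. Then $T-e+f$ is a neighbor of $T$, so $a$ is an endpoint of $e$. Thus $T=S(a)$.
\end{proof}

\begin{proposition}\label{Prop:Seed}
If $i\in\{0,2,3\}$, then there is a labelled $t$-clique for some empty triangle $t$.
\end{proposition}

\begin{proof}
For $i=0$ this follows from Theorem~\ref{Thm:KP} and Claim~\ref{Claim:Cliques}(a). Let $i\in\{2,3\}$.

The neighbors of a star $S(p)$ are the trees $(q,r)=S(p)-pq+qr$ for which $qr$ is an edge of a certain undirected graph $X_p$ on the points other than $p$. For $i=2$ the condition is that $qr$ crosses no edge of $S(p)$. For $i=3$ it is that no edge of $S(p)$ meets the interior of $pqr$. In the latter case $q$ and $r$ are successive in the angular order around $p$, so all degrees in $X_p$ are at most~$2$.

In the link, $(q,r)$ is joined to $(r,q)$ by an edge of type U, and this edge lies in no $3$-clique of the link. Every other neighbor of $(q,r)$ has the form $(q,r_1)$. For $i=2$, the vertices with first entry $q$ form a clique, and for $i=3$ there are at most two of them. We conclude:
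\begin{quote}
$(*)$ At a vertex of degree other than $2$ in the link of a star, exactly one edge lies in no $3$-clique of the link, and this edge is of type~U.
\end{quote}

Let $p$ be a vertex of the convex hull of $P$, and let $q_1,\dots,q_{n-1}$ be the other points in angular order, spanning an angle less than $\pi$. Then $L(S(p))$ contains the path
\[
(q_1,q_2),\ (q_2,q_1),\ (q_2,q_3),\ (q_3,q_2),\ \dots,\ (q_{n-1},q_{n-2}).
\]
To see this for $i=3$, note that the triangle $q_{j-1}q_jq_{j+1}$ lies in the wedge $q_{j-1}pq_{j+1}$, whose interior meets no edge of $S(p)-pq_j$. For $i=3$ the path is the whole link. For $i=2$ every other vertex of the link is adjacent to a vertex of the path. So the link is connected, and $\varphi(S(p))$ is a star by Lemma~\ref{Lemma:Link}.

Some vertex of the path has degree other than~$2$ in the link. For $i=3$, take the first one. For $i=2$, the degree of $(q,r)$ equals the degree of $q$ in $X_p$. If all these degrees were~$2$, then $X_p$ would be the cycle $q_1q_2\cdots q_{n-1}$. In particular $q_1q_{n-1}\in X_p$, so the convex hull would be a triangle. A triangulation containing $S(p)$ would then have $3n-6$ edges, and $2n-5>n-1$ of them would belong to $X_p$, a contradiction.

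The edge of type U at this vertex forms with $S(p)$ a $t$-clique, where $t=pq_jq_{j+1}$ is empty. Applying $(*)$ to the stars $S(p)$ and $\varphi(S(p))$ shows that its image is of type U.
\end{proof}

\subsection{Propagation of the Labelling}\label{sec:propagate}

Throughout this subsection $i\in\{0,2,3\}$. We first pass between cliques of the same face, and then between neighboring faces.

\begin{lemma}\label{Lemma:Prism}
Let $t$ be a face of $\Delta$. If one $t$-clique in $\Delta$ is labelled, then all of them are labelled, with the same labelling.
\end{lemma}

\begin{proof}
By Corollary~\ref{Cor:Chain}, it suffices to consider consecutive $t$-cliques $C(H_1)$ and $C(H_2)$, of which the first is labelled. Write $t=\{e_1,e_2,e_3\}$. The trees $H_1-e_j$ and $H_2-e_j$ differ by a rotation across a face, so they are adjacent. For $j\neq k$, the trees $H_1-e_j$ and $H_2-e_k$ are not close.

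Write $\varphi(H_1-e_j)=H'-e'_j$ and $t'=\{e'_1,e'_2,e'_3\}$. The tree $Y_j=\varphi(H_2-e_j)$ is adjacent to $H'-e'_j$ and does not belong to $C(H')$. Hence
\[
Y_j=H'-e'_j-u_j+g_j,\qquad u_j\in H'-e'_j,\quad g_j\notin H'.
\]
Put $D_j=\{e'_j,u_j\}$. If $g_j\neq g_k$, then $D_j=D_k$, because $Y_j$ and $Y_k$ are close. If the $g_j$ were not all equal, all three pairs would therefore coincide and contain $t'$, which is impossible. So $g_1=g_2=g_3=g$, and the pairs $D_j$ are distinct and pairwise intersecting.

Suppose that the three pairs have no common element. Their union then has three elements, so it is $t'$. Thus the three trees are $(H'-t')+g+e'_k$ for $k=1,2,3$. The edge $g$ must join two of the three components of $H'-t'$. One of the $e'_k$ joins the same two components, and this gives a cycle, a contradiction.

So the pairs have a common element $u$. Suppose that $u\in t'$, say $u=e'_1$. Then $Y_1,Y_2,Y_3$ are obtained from $H'-e'_1+g$ by deleting $u_1,e'_2,e'_3$, respectively. If $i=0$, this makes $Y_2$ adjacent to $H'-e'_1$, although their preimages are not adjacent. If $i\in\{2,3\}$, then $u_1,e'_2,e'_3$ form a triangle by Claim~\ref{Claim:Cliques}(b), although $u_1\neq e'_1$.

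Hence $u\notin t'$, and $Y_j=(H'-u+g)-e'_j$ for all $j$, as required.
\end{proof}

We may now speak of a \emph{labelled face} of $\Delta$ and of the labels of its sides.

\begin{lemma}\label{Lemma:Diamond}
Let $s$ and $t$ be faces of $\Delta$ with a common side $e$. If $s$ is labelled, then so is $t$, and the two faces give $e$ the same label.
\end{lemma}

\begin{proof}
Write $s=\{e,s_1,s_2\}$ and $t=\{e,t_1,t_2\}$, and let $A$ be a frame of the diamond. For $j,k\in\{1,2\}$ put
\begin{align*}
X_{jk}&=A+e+s_j+t_k,\\
Y_j&=A+s_j+t_1+t_2,\\
Z_k&=A+s_1+s_2+t_k.
\end{align*}
The sets $\{X_{1k},X_{2k},Z_k\}$ are two consecutive $s$-cliques, and the sets $\{X_{j1},X_{j2},Y_j\}$ are two $t$-cliques. The trees $Y_1,Y_2,Z_1,Z_2$ are all the spanning trees of $A+s_1+s_2+t_1+t_2$. By~\eqref{Eq:U}, no SST is adjacent to all four. We show that if the lemma fails, then their images have a common neighbor.

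Let $e',s'_1,s'_2$ be the labels of the sides of $s$, forming a triangle $s'$. By Lemma~\ref{Lemma:Prism}, there are a set $B$ and edges $g_1\neq g_2$ such that
\[
\varphi(X_{jk})=B+g_k+e'+s'_j,\qquad \varphi(Z_k)=B+g_k+s'_1+s'_2.
\]
The lemma can fail in two ways.

\medskip\noindent\textbf{Case 1: $t$ is not labelled.} Both $t$-cliques have images of type I, so $\varphi(Y_j)=B+h_j+e'+s'_j$ for some $h_j\notin s'$. These two trees are close, so $h_1=h_2$. Put $B_0=B+h_1$.

\medskip\noindent\textbf{Case 2: $t$ is labelled and gives $e$ a label $w\neq e'$.} Then $\varphi(Y_j)$ is obtained from $B+g_1+g_2+e'+s'_j$ by deleting $w$. This holds for both values of $j$, and $g_1,g_2$ are the labels of $t_1,t_2$. Hence $w\in B$. Put $B_0=B+g_1+g_2-w$.

\medskip
In both cases $\varphi(Y_j)=B_0+e'+s'_j$ for $j=1,2$. The graph $B_0+s'$ is therefore plane and connected, and its only cycle is $s'$. Thus
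\[
W=B_0+s'_1+s'_2
\]
is an SST that forms an $s'$-clique with $\varphi(Y_1)$ and $\varphi(Y_2)$. It is adjacent to both of them, since for $i=3$ the triangle $s'$ is empty by Claim~\ref{Claim:Cliques}(b).

Fix $k$. The exchange that turns $B_0$ into $B+g_k$ takes $\varphi(Y_j)$ to $\varphi(X_{jk})$ for $j=1,2$, and it takes $W$ to $\varphi(Z_k)$. The first two pairs are adjacent. For $i\in\{0,2\}$, adjacency of close SSTs depends only on the two exchanged edges. For $i=3$ it also requires that the other edges avoid the interior of a certain triangle, and every edge of $W$ belongs to $\varphi(Y_1)$ or to $\varphi(Y_2)$. In all cases, then, $W$ is adjacent to $\varphi(Z_k)$. This is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Regular}]
By Lemmas~\ref{Lemma:Prism} and~\ref{Lemma:Diamond}, $\varphi$ is regular on every triangulation that contains a labelled clique. Such a triangulation exists by Proposition~\ref{Prop:Seed}. Suppose that $\varphi$ is regular on $\Delta_1$, and that $\Delta_2$ is obtained from $\Delta_1$ by a flip. For a common face $t$, the connected graph $\Delta_1\cap\Delta_2$ contains a $t$-clique. This clique is labelled, so $\varphi$ is regular on $\Delta_2$. Claim~\ref{Claim:Flips} completes the proof.
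\end{proof}

\section{Identification of the Trees in the Slide Graph}\label{sec:slide}

In this section $i=4$. By Claim~\ref{Claim:Cliques}, every $3$-clique is a $t$-clique with $t$ empty, and it is labelled. However, consecutive $t$-cliques may now be joined by only two edges, so the proof of Lemma~\ref{Lemma:Prism} does not apply. We use induced $4$-cycles instead. We classify them in Section~\ref{sec:squares}, and study the action of $\varphi$ on them in Section~\ref{sec:sign}. Section~\ref{sec:duality} describes the exceptional automorphism.

\subsection{Types of Squares in $G_4(P)$}\label{sec:squares}

An \emph{ear} of an SST $T$ is an empty triangle $t$ such that $T$ belongs to a $t$-clique. Two sides of $t$ lie in $T$, and there are two slides of $T$ \emph{across} $t$, each removing one of these sides. The ears of $T$ correspond to the $3$-cliques through $T$. Hence $\varphi$ gives a bijection between the ears of $T$ and those of $\varphi(T)$. Two ears \emph{touch} if they have a common side. Such a side belongs to $T$, since otherwise $T$ would contain a $4$-cycle.

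A \emph{square} is an induced $4$-cycle of $G_4(P)$. Its two edges at a vertex $T$ are slides across two different ears of $T$. We say that these ears \emph{span} the square at $T$.

\begin{lemma}\label{Lemma:Squares}
Every square has one of the following forms.
\begin{enumerate}
\item A \emph{parallelogram}: $B+x+u$, $B+y+u$, $B+y+v$, $B+x+v$, where $x,y,u,v$ are distinct edges.
\item A \emph{bow-tie}: $F+ac$, $F+ad$, $F+bd$, $F+bc$, where $abcd$ is an empty convex quadrilateral and $ab,cd\in F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the square be $T_0T_1T_2T_3$. If neither pair of opposite vertices is close, it is a parallelogram. Suppose that $T_0$ and $T_2$ are close, and put $F=T_0\cap T_2$. If $T_1\subset T_0\cup T_2$, then $T_2$ lies in the $3$-clique of the slide $T_0T_1$, which is impossible. So $T_1\supset F$, and likewise $T_3\supset F$.

Each $T_j$ is thus given by a pair of vertices, one in each component of $F$, and each of the four slides moves one vertex of the pair along an edge of $F$. A $4$-cycle in the Cartesian product of two trees is the product of two edges, say $ab$ and $cd$. The four slides use all four triangles on $a,b,c,d$, so these triangles are empty. Hence the points form an empty convex quadrilateral. The edges $ab$ and $cd$ do not cross, so they are opposite sides.
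\end{proof}

\begin{lemma}\label{Lemma:Span}
Let $s$ and $t$ be distinct ears of $T$.
\begin{enumerate}
\item[(a)] If $s$ and $t$ do not touch, then they span four squares at $T$ when $T\cup s\cup t$ is plane, and none otherwise. These squares are parallelograms.
\item[(b)] If $s$ and $t$ have a common side $e$, then they span at most one parallelogram and at most one bow-tie at $T$. In the parallelogram both slides from $T$ keep $e$, and in the bow-tie both remove $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a bow-tie the two slides from $T$ remove the same edge, which is then a common side of the ears. In a parallelogram they remove different edges. In both cases the square is determined by the two slides.

Consider a parallelogram with $T=B+x+u$. The slide that replaces $x$ by $y$ occurs both in the presence of $B+u$ and in the presence of $B+v$. So the third side of its ear lies in $B$, and the same holds for the other slide. A common side of the two ears must therefore lie in $B$. This proves~(b).

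In (a), the ears span no bow-tie. If they span a parallelogram, its fourth vertex contains the missing sides of both ears, so $T\cup s\cup t$ is plane. Conversely, if this graph is plane, then deleting any side of $s$ and any side of $t$ leaves an SST. Hence all four pairs of slides extend to parallelograms.
\end{proof}

Thus, for a pair of ears that spans at least one square, the number of squares tells whether the ears touch. So $\varphi$ preserves both touching and non-touching for such pairs. Call a parallelogram \emph{free} if its ears do not touch. Then $\varphi$ maps free parallelograms to parallelograms.

The four trees of any parallelogram have a plane union, and hence lie in a triangulation. If its ears $s=\{e,s_1,s_2\}$ and $t=\{e,t_1,t_2\}$ touch, they form a diamond, and the parallelogram is
\[
\{A+e+s_j+t_k : j,k\in\{1,2\}\}
\]
for a frame $A$. We call it a \emph{diamond square}. Conversely, every diamond of a triangulation gives a diamond square with each of its frames.

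Call two squares \emph{twins} if they are spanned at a common vertex by a pair of ears that spans no further square there. This relation is preserved by $\varphi$ and by $\varphi^{-1}$. By Lemma~\ref{Lemma:Span}, one of two twins is a diamond square and the other is a bow-tie, and the diamond is then convex.

The bow-tie of Lemma~\ref{Lemma:Squares} has a twin at $F+ac$ and a twin at $F+bd$. These are the diamond squares with diagonals $ac$ and $bd$, both with the frame $F-ab-cd$. Conversely, a convex diamond $abcd$ with a frame $A$ gives a bow-tie with $F=A+ab+cd$.

\subsection{Straight and Twisted Squares}\label{sec:sign}

\begin{definition}
A diamond square is \emph{straight} if its image under $\varphi$ is a parallelogram, and \emph{twisted} if its image is a bow-tie. Two diamond squares \emph{agree} if both are straight or both are twisted.
\end{definition}

Since every bow-tie has a twin, the discussion above gives the following.

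\begin{claim}\label{Claim:Twins}
A diamond square whose diamond is not convex is straight. A diamond square that has a twin is straight if and only if $\varphi$ maps that twin to a bow-tie.
\end{claim}

\begin{theorem}\label{Thm:Sign}
All diamond squares of $G_4(P)$ agree. If $P$ is not in convex position, they are all straight.
\end{theorem}

The proof rests on a comparison of three ears.

\begin{lemma}\label{Lemma:Three}
Let $T$ be a spanning tree of $\Delta$, and let $r,s,t$ be faces of $\Delta$ that are ears of $T$. Suppose that $t$ touches both $r$ and $s$, and that $r$ and $s$ do not touch. Then the diamond squares spanned at $T$ by $s,t$ and by $r,t$ agree.
\end{lemma}

\begin{proof}
The ear $t$ shares one of its two sides in $T$ with $s$, and the other with $r$. By Lemma~\ref{Lemma:Span}(b), the two diamond squares use different slides across $t$.

Let $r',s',t'$ be the corresponding ears of $\varphi(T)$. Every two of $r,s,t$ span a square. Hence $t'$ touches $r'$ and $s'$, while $r'$ and $s'$ do not touch. So the two sides of $t'$ in $\varphi(T)$ are a side $e'$ of $s'$ and a side $f'$ of $r'$.

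By Lemma~\ref{Lemma:Span}(b), the image of the first square is a parallelogram exactly when its slide across $t'$ removes $f'$. The image of the second is a parallelogram exactly when its slide across $t'$ removes $e'$. The two images use different slides across $t'$, so these conditions are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Sign}]
We vary first the frame, then the diamond, and finally the triangulation.

\medskip\noindent\textbf{Step 1: The frames of one diamond of $\Delta$ give squares that agree.}
Let the faces of the diamond be $s=\{e,s_1,s_2\}$ and $t=\{e,t_1,t_2\}$. By Claim~\ref{Claim:Twins} we may assume that it is convex. Its five edges are then the only edges of $\Delta$ between its vertices. Apply Lemma~\ref{Lemma:Move} with $R$ a spanning tree of the diamond. It suffices to compare frames $A_1$ and $A_2=A_1-x+y$, where $r=\{x,y,z\}$ is a face and $z$ belongs to $A_1$ or to the diamond. Note that $x$ and $y$ do not belong to the diamond.

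Suppose that $z\in A_1$, so that $r$ touches neither $s$ nor $t$. Each edge of the first square forms a free parallelogram with the corresponding edge of the second. The image of this parallelogram is a parallelogram, and opposite edges of a parallelogram perform the same exchange. Hence the four slides that replace $x$ by $y$ are mapped to one and the same exchange. The image of the second square is obtained by applying this exchange to all four trees in the image of the first. So opposite vertices are close in both images or in neither, and the squares agree.

Suppose that $z$ belongs to the diamond. Since $r\neq s,t$, we have $z\neq e$, say $z=t_1$. Lemma~\ref{Lemma:Three} applies to both trees $A_1+e+s_1+t_1$ and $A_2+e+s_1+t_1$. At these two trees the ears $r,t$ span the same diamond square. Both of our squares agree with it.

\medskip\noindent\textbf{Step 2: All diamond squares in $\Delta$ agree.}
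Any two inner edges are joined by a chain of inner edges in which successive members lie in a common face. So it suffices to compare the diamonds of two inner sides $pb$ and $pc$ of a face $t=pbc$. Let their other faces be $s=pba$ and $r=pcd$.

If $a=d$, then all six edges on $p,a,b,c$ lie in $\Delta$. These points are then not in convex position, and both diamonds give straight squares. If $a\neq d$, apply Lemma~\ref{Lemma:Three} to a spanning tree of $\Delta$ that contains $pa,pb,pc,pd$, and use Step~1.

\medskip\noindent\textbf{Step 3: All diamond squares agree.}
Suppose that a flip replaces the diagonal $ac$ of $abcd$ by $bd$. Choose a frame of this diamond. It gives a diamond square in each of the two triangulations, and these squares are twins of the same bow-tie. They agree by Claim~\ref{Claim:Twins}. Now apply Step~2 and Claim~\ref{Claim:Flips}.

\medskip
Finally, suppose that $P$ has a point $v$ in the interior of its convex hull. Take a triangulation in which the degree of $v$ is minimal. An edge at $v$ is an inner edge that cannot be flipped, so its diamond is not convex. The corresponding squares are straight, and hence all diamond squares are straight.
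\end{proof}

\begin{proposition}\label{Prop:Straight}
If all diamond squares are straight, then $\varphi$ is regular on every triangulation.
\end{proposition}

\begin{proof}
By the hypothesis, $\varphi$ maps every parallelogram to a parallelogram. Let $C(H_1)$ and $C(H_2)$ be consecutive $t$-cliques in $\Delta$, with $H_2=H_1-x+y$ and with $\{x,y,z\}$ a face. Choose two sides $e_1,e_2$ of $t$ other than $z$. Then
\[
H_1-e_1,\qquad H_1-e_2,\qquad H_2-e_2,\qquad H_2-e_1
\]
is a parallelogram. Its two slides that replace $e_2$ by $e_1$ are therefore mapped to the same exchange. Thus the two labellings coincide on $e_1$ and $e_2$. They also coincide on the third side, since two sides determine a triangle. By Corollary~\ref{Cor:Chain}, all $t$-cliques in $\Delta$ have the same labelling.

Now let $s$ and $t$ be faces with a common side $e$, and let $T$ be a vertex of one of their diamond squares. The image of this square is a parallelogram spanned at $\varphi(T)$ by touching ears. In each of these ears, the side of $\varphi(T)$ kept by the slide is the label of $e$. By Lemma~\ref{Lemma:Span}(b), it is also the common side of the two ears. So $s$ and $t$ give $e$ the same label.
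\end{proof}

\subsection{The Duality in Convex Position}\label{sec:duality}

Let $P$ be in convex position. Applying an order isomorphism, we may assume that $P$ consists of the even vertices of a regular $2n$-gon. Let $P^*$ consist of the odd vertices. An SST $T$ of $K(P)$ cuts the circumscribed disc into $n$ regions, each containing one point of $P^*$. Define $T^*$ by joining two points of $P^*$ whenever their regions share an edge of $T$.

It is well known that $T^*$ is an SST of $K(P^*)$ and that $T^{**}=T$. This is the correspondence between non-crossing trees and dissections of the $2n$-gon into quadrilaterals: $T$ consists of the even diagonals of the quadrilaterals, and $T^*$ of the odd ones (see~\cite{Apostolakis,McCammond}). Let $\kappa(T)$ be the SST of $K(P)$ obtained by rotating $T^*$ through the angle $\pi/n$.

\begin{lemma}\label{Lemma:Dual}
The map $\kappa$ is an automorphism of $G_4(P)$ that is not induced by a permutation of $P$. It maps every diamond square to a bow-tie.
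\end{lemma}

\begin{proof}
Let $C(H)$ be a $t$-clique, with $t=\{e_1,e_2,e_3\}$. Let $\alpha_j\in P^*$ lie in the region of $H$ that borders $t$ along $e_j$. The tree $(H-e_j)^*$ consists of the two sides of the triangle $\alpha_1\alpha_2\alpha_3$ at $\alpha_j$, together with a set of edges that does not depend on $j$. All triangles of $P^*$ are empty, so these three trees differ by slides. Thus the bijection $\kappa$ maps edges of the finite graph $G_4(P)$ to edges, and it is an automorphism.

The image of a star is a path, so $\kappa$ is not induced by a permutation. By Propositions~\ref{Prop:Straight} and~\ref{Prop:Points}, some diamond square is twisted under $\kappa$. By Theorem~\ref{Thm:Sign}, all of them are.
\end{proof}

\section{Identification of the Order Type}\label{sec:completion}

We now show that for $i\geq3$ the map of the points respects orientations, and then assemble the proof of Theorem~\ref{Thm:Main}.

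\begin{proposition}\label{Prop:Order}
Let $i\in\{3,4\}$. If $\varphi$ is induced by a crossing isomorphism $\sigma$, then $\sigma$ is an order isomorphism.
\end{proposition}

\begin{proof}
Let $t$ be an empty triangle of $P$. A $t$-clique is mapped to a $\sigma(t)$-clique that is a clique of $G_i(Q)$. By Claim~\ref{Claim:Cliques}(b), $\sigma(t)$ is empty.

Two empty triangles with a common side lie on opposite sides of it if and only if their sides do not cross. Hence $\sigma$ maps two neighboring faces of a triangulation to triangles on opposite sides of their common side. So it preserves the orientations of both faces, or reverses both. Triangulations that differ by a flip have a common face, and every empty triangle is a face of some triangulation. By Claim~\ref{Claim:Flips}, after reflecting $Q$ if necessary, $\sigma$ preserves the orientation of every empty triangle.

Let $abc$ be any counterclockwise triangle of $P$, and extend it to a triangulation. Orient the faces inside $abc$ counterclockwise. The signed area of $\sigma(a)\sigma(b)\sigma(c)$ is the sum of the signed areas of the images of these faces, because the inner edges cancel in the shoelace formula. This sum is positive.
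\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Assume first that $|P|\leq|Q|$. By Proposition~\ref{Prop:G1}, the case $i=1$ follows from the case $i=0$. For $i\in\{0,2,3\}$, Theorem~\ref{Thm:Regular} and Proposition~\ref{Prop:Points} show that $\varphi$ is induced by a unique crossing isomorphism. For $i=3$, this is an order isomorphism by Proposition~\ref{Prop:Order}.

Let $i=4$. If all diamond squares are straight, then $\varphi$ is induced by a unique order isomorphism, by Propositions~\ref{Prop:Straight}, \ref{Prop:Points} and~\ref{Prop:Order}. Otherwise, by Theorem~\ref{Thm:Sign}, all of them are twisted and $P$ is in convex position. Every bow-tie is a twin of a diamond square, so by Claim~\ref{Claim:Twins}, $\varphi$ maps every bow-tie to a parallelogram. By Lemma~\ref{Lemma:Dual}, all diamond squares are straight under $\varphi\circ\kappa$. This map is therefore induced by an order isomorphism. The maps $\varphi$ and $\varphi\circ\kappa$ cannot both be induced, since $\kappa$ is not.

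In every case we have obtained $|P|=|Q|$. Applying this to $\varphi^{-1}$ shows that $|P|>|Q|$ cannot occur.

Finally, a set in convex position has $2n$ order isomorphisms onto itself, so $|\Aut(G_4(P))|=4n$. Duality commutes with the symmetries of the $2n$-gon. Hence $\kappa^2$ is the rotation through $2\pi/n$, and $\rho\kappa\rho=\kappa^{-1}$ for a reflection $\rho$ of $P$. The odd powers of $\kappa$ are not induced by permutations, so $\kappa$ has order $2n$ and $\rho$ is not a power of $\kappa$. Thus $\kappa$ and $\rho$ generate a dihedral group of order $4n$.
\end{proof}

\section{The Automorphism Group of the Geometric Tree Graph}\label{sec:small}

In this section we prove Theorem~\ref{Thm:Aut}. For $|P|\geq5$, it is the case $i=0$, $Q=P$ of Theorem~\ref{Thm:Main}. For $|P|=3$, the graph $G_0(P)$ is a $3$-cycle and both groups are $S_3$. Two configurations remain.

\medskip\noindent\textbf{Four points in convex position.} The graph $G_0(P)$ has twelve vertices: four boundary paths of degree~$7$, four stars of degree~$4$, and four paths through a diagonal, of degree~$5$. The edges between stars and boundary paths form an $8$-cycle, and the other four vertices have distinct sets of neighbors on this cycle. An automorphism is therefore determined by a symmetry of the $8$-cycle that maps stars to stars. There are eight such symmetries, and all are induced by the eight elements of $\Aut(K(P))$.

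\medskip\noindent\textbf{Four points in non-convex position.} No two edges cross, so $\Aut(K(P))=S_4$ and all spanning trees are simple. For an edge $e$, let $\bar e$ be the edge disjoint from it, and define
\[
\eta(T)=\{\bar e: e\notin T\}.
\]
The map $\eta$ fixes each star and sends the path $abcd$ to the path $acbd$. It preserves the sizes of symmetric differences, so it is an automorphism of $G_0(P)$. It fixes all stars without being the identity, so it is not induced by a permutation of $P$. Hence $|\Aut(G_0(P))|>|\Aut(K(P))|$, which completes the proof of Theorem~\ref{Thm:Aut}.

\medskip
In the last example $G_0(P)$ is the tree graph of the abstract graph $K_4$. So the value $n=4$ must also be excluded from the statement, in the arXiv version of~\cite{KP}, that the tree graph of $K_n$ has automorphism group $S_n$.

\begin{thebibliography}{99}

\bibitem{AAH} O. Aichholzer, F. Aurenhammer and F. Hurtado, Sequences of spanning trees and a fixed tree theorem, Comput. Geom. \textbf{21} (2002), pp.~3--20.

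\bibitem{ADV} O. Aichholzer, J. Dorfer and B. Vogtenhuber, Constrained flips in plane spanning trees, Proc. GD 2025; arXiv:2508.15520.

\bibitem{AR} O. Aichholzer and K. Reinhardt, A quadratic distance bound on sliding between crossing-free spanning trees, Comput. Geom. \textbf{37} (2007), pp.~155--161.

\bibitem{Apostolakis} N. Apostolakis, Non-crossing trees, quadrangular dissections, ternary trees, and duality preserving bijections, arXiv:1807.11602.

\bibitem{AF} D. Avis and K. Fukuda, Reverse search for enumeration, Discrete Appl. Math. \textbf{65} (1996), pp.~21--46.

\bibitem{Bondy} J. A. Bondy and R. L. Hemminger, Graph reconstruction -- a survey, J. Graph Theory \textbf{1} (1977), pp.~227--268.

\bibitem{Cummins} R. L. Cummins, Hamilton circuits in tree graphs, IEEE Trans. Circuit Theory \textbf{13} (1966), pp.~82--90.

\bibitem{DGR} N. Dyn, I. Goren and S. Rippa, Transforming triangulations in polygonal domains, Comput. Aided Geom. Design \textbf{10} (1993), pp.~531--536.

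\bibitem{Hernando} M. C. Hernando, F. Hurtado, A. M\'arquez, M. Mora and M. Noy, Geometric tree graphs of points in convex position, Discrete Appl. Math. \textbf{93} (1999), pp.~51--66.

\bibitem{KP} C. Keller and M. A. Perles, Reconstruction of the geometric structure of a set of points in the plane from its geometric tree graph, Discrete Comput. Geom. \textbf{55}(3) (2016); arXiv:1412.8400.

\bibitem{KS} C. Keller and Y. Stein, Reconstruction of the path graph, arXiv:1801.00328.

\bibitem{Lawson} C. L. Lawson, Transforming triangulations, Discrete Math. \textbf{3} (1972), pp.~365--372.

\bibitem{LMW} A. Lubiw, Z. Mas\'arov\'a and U. Wagner, A proof of the orbit conjecture for flipping edge-labelled triangulations, arXiv:1710.02741.

\bibitem{Maurer} S. B. Maurer, Matroid basis graphs I, J. Combin. Theory Ser. B \textbf{14} (1973), pp.~216--240.

\bibitem{McCammond} J. McCammond, Noncrossing hypertrees, arXiv:1707.06634.

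\bibitem{NPTZ} T. L. Nichols, A. Pilz, C. D. T\'oth and A. N. Zehmakan, Transition operations over plane trees, arXiv:1810.02839.

\bibitem{OT} M. Oropeza and C. D. T\'oth, Reconstruction of the crossing type of a point set from the compatible exchange graph of noncrossing spanning trees, Proc. Discrete Geometry for Computer Imagery (DGCI), Springer, 2019.

\bibitem{PW} A. Pilz and E. Welzl, Order on order types, Proc. SoCG 2015, LIPIcs \textbf{34}, pp.~285--299.

\bibitem{UG} V. Urrutia-Galicia, Algunas propiedades de gr\'aficas geom\'etricas, Ph.D. Thesis, Universidad Aut\'onoma Metropolitana, M\'exico, 2001.

\bibitem{Whitney} H. Whitney, Congruent graphs and the connectivity of graphs, Amer. J. Math. \textbf{54} (1932), pp.~150--168.

\end{thebibliography}
\end{document}
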